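# Encoding the weighted MAX k-CUT for QAOA without a log k overhead per edge

Claude

*Autonomous unpublished manuscript*

## Abstract

The weighted MAX $k$-CUT problem asks for a $k$-coloring of a graph with $n$ vertices and $m$ edges that maximizes the weight of the bichromatic edges. In the binary encoding, known circuits for the phase operator of the quantum approximate optimization algorithm (QAOA) spend at least order $\log k$ CX gates on each edge. We show that this cost can be shared between edges. For $2\le k\le n$ we obtain the following exact circuits.

i) If $m\ge n^2/2^{\sqrt{\log n/\log\log n}}$, then $O(m)$ gates suffice, with a constant independent of $k$. This is optimal.

ii) If $m\ge n^{1+\varepsilon}$ for a fixed $\varepsilon>0$, then $O(m(\log\log n)^2)$ gates suffice.

iii) Unweighted graphs need only $O(n^2(\log\log n)^3/\log n)$ gates, and almost all of them need $\Omega(n^2/\log n)$.

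iv) The width can be reduced to $n\log_2k+o(n)$ qubits. At this width, dense graphs cost asymptotically $3,3,5,6,7,7$ CX gates per edge for $k=3,\dots,8$.

## 1 Introduction and Related Work

The QAOA [2] alternates between a phase operator $U_P$, which encodes the cost function, and a mixing operator. For MAX $k$-CUT the one-hot encoding [3] needs $kn$ qubits. Fuchs, Kolden, Aase and Sartor [1] reduced this to $L=\lceil\log_2k\rceil$ qubits per vertex and decomposed $U_P$ into one circuit per edge. Their mixer has no entangling gates, so $U_P$ accounts for the whole CX count.

Later work has improved the circuit for a single edge. Fuchs, Bassa and Lien [4] simplify it when $k$ is not a power of two. They also introduce a subspace encoding, in which an edge costs $2L$ CX gates and one multi-controlled phase. Apte et al. [5] use this type of circuit, with its logarithmic overhead in $k$. Bakó et al. [6] obtain $O(n^2\operatorname{polylog}k)$ gates, which is optimal up to polylogarithmic factors. Song et al. [7] give an edge circuit with $2L+2^L-2$ CX gates. For $k=4$ they show that its six CX gates are necessary in ancilla-free circuits of CX and $R_z$ gates.

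To our knowledge, the best bound for general $k$ is thus $O(m\log k)$. No circuit that treats edges separately can beat it (Theorem 5c). For $k=2$, parity networks [8, 9] do share gates between edges, and Cao et al. [10] reach $m+O(n^{3/2}\sqrt{\log n})$ CX gates.

The contributions of this article are:

- Circuits with $O(m)$ gates for dense weighted graphs and every $k$ (Theorem 1).
- Circuits with $O(m(\log\log n)^2+n^{1+\varepsilon})$ gates for all weighted graphs (Theorem 2).
- Circuits with $o(n^2)$ gates for all unweighted graphs (Theorem 3).
- An encoding with asymptotically minimal width (Theorem 4).
- Matching or nearly matching lower bounds (Theorem 5), and explicit counts for small $k$ (Theorem 6).

The circuits implement $U_P$ exactly, so the QAOA state and its approximation ratio are unchanged. The constants in Theorems 1–3 are large, and Theorem 6 is the result relevant for small $k$. Theorem 2 proves that the circuit exists, but gives no efficient way to find it. All other constructions are explicit.

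We borrow several classical ideas. Renaming symbols inside a block was used for string matching by Bille and Farach-Colton [11]. Decompositions into complete bipartite graphs go back to [12, 13], and batched table lookup by sorting to Paul [14]. Lemma 4 is a version of the concentrators of Pinsker [15] and Pippenger [16].

Section 2 develops the Boolean circuits. Section 3 turns them into quantum circuits and proves the lower bounds. Section 4 treats small $k$, and Section 5 concludes.

## 2 The MAX k-CUT Problem and Classical Circuits

Let $G=(V,E)$ be a simple graph without isolated vertices, with real weights $w_{ij}$. Logarithms are to base two, $2\le k\le n$, and $n$ is assumed large. Given colors $c_v\in\{0,\dots,k-1\}$, put $e_{ij}=[c_i=c_j]$. Maximizing the cut means minimizing $\sum_{ij\in E}w_{ij}e_{ij}$.

In this section the graph is fixed and the colors are the input of a Boolean circuit of fan-in two. We want to compute the bits $e_{ij}$ with far fewer than the obvious $O(L)$ gates each.

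### 2.1 Renaming Colors

We use the theorem of Ajtai, Komlós and Szemerédi [17] that $t$ items can be sorted by a network of $O(t\log t)$ comparators.

**Lemma 1.** Let $A$ and $B$ be lists of at most $t$ words of $\ell$ bits, where $t\ge2$. Each of the following tasks has a circuit of size $O(t\log t\,(\ell+\log t))$.

(a) Give each word of $A$ and $B$ a *name*: its rank among the distinct words of $A$, or $0$ if it does not occur in $A$.

(b) If the words of $A$ are distinct and carry $\ell$-bit values, give each word of $B$ that occurs in $A$ the corresponding value.

(c) Count the pairs of positions in $A\times B$ that hold equal words.

(d) Give each word of $A$ its multiplicity and the position of its first occurrence in the sorted list $A$.

*Proof.* Tag each word with its list and sort both lists together, placing $A$ before $B$ on ties. Record which comparators swapped. Equal words now form runs, and a scan with $O(\ell+\log t)$ gates per position produces the answers.

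For (a), the scan counts the runs that begin with a word of $A$, and remembers whether the current run is one of them. For (b), it carries the value at the head of the run. For (c), it counts the words of $A$ in the current run and adds this number to a total at each word of $B$. For (d), take $B$ empty and scan in both directions to find the ends of each run.

Replaying the recorded swaps backwards returns the answers to their original positions. ∎

A word of $A$ equals a word of $B$ exactly when their names agree. If $t=2^\lambda$, the names have $\lambda+1$ bits, whatever $\ell$ is. Shorter lists therefore admit shorter names, and this can be repeated.

**Lemma 2.** All $t^2$ equality bits between two lists of $t\ge2$ words of $\ell$ bits can be computed with $O(t^2+t\ell\log t)$ gates.

*Proof.* Pad the lists so that $t=2^\lambda$. Let $F(\lambda)$ be the cost when the words have $\lambda+2$ bits. Replace the words by names of $\lambda+1$ bits and cut both lists in half. This leaves four problems of the same type with parameter $\lambda-1$. By Lemma 1(a), for an absolute constant $C$,

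$$F(\lambda)\le4F(\lambda-1)+C\lambda^22^\lambda,\qquad F(0)=O(1).$$

Hence $F(\lambda)\le4^\lambda\big(F(0)+C\sum_{r\ge1}r^22^{-r}\big)=O(t^2)$. For general $\ell$, one initial renaming costs $O(t\lambda(\ell+\lambda))=O(t^2+t\ell\lambda)$. ∎

### 2.2 Complete Bipartite Subgraphs

Lemma 2 is efficient only if most pairs are edges. The next lemma reduces other graphs to this case.

**Lemma 3.** Let $t=2^\lambda$ with $\log n\le t\le n^{1/8}$, and let $s=\lfloor\log n/(4\lambda)\rfloor$. The edges can be divided into $O(n^{3/2}/t)$ batches of at most $t\lceil\sqrt n\rceil$ edges, and each batch into copies of $K_{s,s}$ and leftover edges, with the following property. For each batch, a circuit of size $O(\sqrt n\log^2n)$ computes

- the bits $e_{ij}$ of the leftover edges, and
- names of $\lambda+1$ bits for the vertices of the batch, which agree on an edge of the batch exactly when the colors agree.

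*Proof.* Put $M=\lceil\sqrt n\rceil$. Partition $V$ once into $\lceil n/t\rceil$ blocks $I$ of size at most $t$, and once into $\lceil n/M\rceil$ blocks $J$ of size at most $M$. The batch $(I,J)$ consists of the edges $ij$ with $i<j$, $i\in I$ and $j\in J$.

Let $A$ be the list of colors of $I$. Naming all vertices of $I\cup J$ relative to $A$ takes $O(M/t)$ applications of Lemma 1(a), each of size $O(t\log^2n)$.

For each $j\in J$, cut the set of $i\in I$ with $i<j$ and $ij\in E$ into sets of size $s$, leaving fewer than $s$ vertices. For each $s$-set $S\subseteq I$, cut the vertices $j$ that produced $S$ into sets $Y$ of size $s$, again leaving fewer than $s$. The pairs $(S,Y)$ are edge-disjoint copies of $K_{s,s}$.

There are at most $t^s\le n^{1/4}$ possible sets $S$. So at most $sM+s^2n^{1/4}=O(\sqrt n\log n)$ edges are left over, and each costs $O(L)=O(\log n)$ gates. ∎

### 2.3 Sparser Graphs

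A graph with $n^{1+\varepsilon}$ edges may contain no large complete bipartite subgraph. In that case we settle most edges with short labels and compare full colors only on the rest. Which edges remain depends on the input, so we need a cheap way to collect them.

**Lemma 4.** Let $h\ge2$ divide $P$. There are eight partitions of $\{1,\dots,P\}$ into groups of size $h$, and a circuit of size $O(P\log P)$, with the following property. Given at most $P/(2^{11}h^2)$ marked elements, the circuit assigns to each marked element one of its eight groups, and assigns no group twice.

*Proof.* Groups of different partitions count as different. Choose the partitions independently and uniformly at random. Fix a set $S$ of size $\sigma\le P/(2^{11}h^2)$ and reveal its $8\sigma$ memberships one at a time. Each falls into a group already met with conditional probability at most $\sigma h/P$.

If $S$ meets fewer than $6\sigma$ groups, more than $2\sigma$ such repeats occur. The probability that this happens for some $S$ of size $\sigma$ is at most

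$$\Big(\frac{eP}{\sigma}\Big)^{\sigma}2^{8\sigma}\Big(\frac{\sigma h}{P}\Big)^{2\sigma}=\Big(\frac{256\,e\,\sigma h^2}{P}\Big)^{\sigma}\le\Big(\frac e8\Big)^{\sigma}.$$

The sum over $\sigma\ge1$ is less than one. So we can fix partitions for which every such $S$ meets at least $6\sigma$ groups. At least $2\cdot6\sigma-8\sigma=4\sigma$ of these contain exactly one element of $S$. Hence at least half of the elements of $S$ are alone in one of their groups.

The circuit works in rounds. Each marked element that is the only marked element in one of its groups takes the first such group and becomes unmarked. That group then has no marked element and is never taken again. A round costs $O(P)$ gates and removes at least half of the marks, so $O(\log P)$ rounds suffice. ∎

**Lemma 5.** Fix $0<\alpha<1$. Let $H$ be a subgraph of $G$ with $N$ vertices and $\mu\ge n^\alpha N$ edges, in which every vertex set $W$ spans at most $\mu(|W|/N)^{1+\alpha}$ edges. The bits $e_{ij}$ of all edges of $H$ can be computed with $O_\alpha(\mu(\log\log n)^2)$ gates.

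*Proof.* Constants may depend on $\alpha$. Put $b=\lceil\log n\rceil$ and $h=\lfloor\frac\alpha2\log n\rfloor$. Let $K$ be the least power of two with $(2/K)^\alpha\le2^{-11}b^{-4}$, so that $\log K=O(\log\log n)$.

*Step 1: short labels.* Call a color *heavy* if more than $N/K$ vertices of $H$ have it, and *light* otherwise. Let $p$ be its first position in the sorted list of the $N$ colors. Label each vertex by the type of its color and the number $\lceil pK/N\rceil$. By Lemma 1(d), this costs $N\operatorname{polylog}n=o(\mu)$ gates.

Distinct heavy colors have first positions more than $N/K$ apart, so they have distinct labels. The colors sharing a light label start within an interval of length $N/K$, and each has multiplicity at most $N/K$. So at most $2N/K$ vertices share a light label.

Compare the labels on every edge, using $O(\mu\log K)$ gates. Different labels give $e_{ij}=0$, and equal heavy labels give $e_{ij}=1$. Call the other edges *undecided*. Summing over the vertex sets $W$ of the light labels, their number is at most

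$$\sum_W\mu(|W|/N)^{1+\alpha}\le\mu(2/K)^\alpha\le2^{-11}b^{-4}\mu .$$

*Step 2: collecting.* Cut the edge list into $P=O(\mu/b)$ packets of $b$ edges, adding dummy edges so that $hb$ divides $P$. Mark the packets that contain an undecided edge. There are at most $P/(2^{11}b^3)$ of them.

Apply Lemma 4 with group size $h$. It assigns the marked packets to distinct *slots*, namely to some of the $P'=8P/h$ groups. Mark the occupied slots. Since $P'\ge P/b$, we may apply Lemma 4 again, now with group size $b$. It assigns the marked slots to distinct *cells*, of which there are $8P'/b$. Both assignments cost $O(P\log P)=O(\mu)$ gates.

*Step 3: finding the endpoints.* Each slot has an address $a\in\{1,\dots,h\}$ specifying its packet. All addresses can be computed with $O(P\log h)$ gates, and those of empty slots are arbitrary.

The vertex numbers of the endpoints in a packet comprise $2b^2$ bits. Since the graph is fixed, each such bit of a slot is $f(a)$ for a fixed function $f:\{1,\dots,h\}\to\{0,1\}$. In total we need $2b^2P'=O(\mu)$ such evaluations.

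There are only $2^h\le n^{\alpha/2}$ possible functions. When building the circuit, arrange the evaluations into sets of $h$ that use the same function. At most $n^{\alpha/2}\le\mu/h$ sets are incomplete. By Lemma 1(b), with the table of $f$ as the list $A$, each set costs $O(h\log^2h)$ gates. This step therefore costs $O(\mu\log^2h)$.

*Step 4: comparing.* Copy the $2b^2$ bits of each marked slot to its cell. A slot has eight possible cells, so this costs $O(b^2P')=O(\mu)$ gates. The cells hold $16P'=O(\mu/\log^2n)$ vertex numbers in total.

Look up their colors by Lemma 1(b), using the table of the $N$ vertices and their colors. This costs $O((N+P')\log^2n)=O(\mu)$ gates. Compare the colors, and send the $b$ results of each cell back along the two assignments, using $O(\mu)$ further gates. Every undecided edge now has its bit $e_{ij}$. ∎

## 3 Quantum Algorithms

Circuits consist of CX gates and arbitrary one-qubit gates, with full connectivity as in [1]. Ancillas start and end in $|0\rangle$, and global phases are ignored.

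### 3.1 Binary Encoding

#### 3.1.1 Problem Hamiltonian

Vertex $v$ has an $L$-qubit register with label $x_v$. Its color is $c_v=c(x_v)$, where $c$ maps the *admissible* labels onto $\{0,\dots,k-1\}$ and has a Boolean circuit of size $O(L)$. In [1] all labels are admissible and $c(x)=\min(x,k-1)$. In the *subspace encoding* [4], only $0,\dots,k-1$ are admissible and $c(x)=x$.

Up to a global phase and a rescaling of $\gamma$, the phase operator of [1] is

$$U_P|x\rangle=\exp\Big(-\mathrm i\sum_{ij\in E}\theta_{ij}e_{ij}\Big)|x\rangle,\qquad\theta_{ij}=\gamma w_{ij}.$$

A circuit implements $U_P$ if it acts in this way on all admissible basis states.

#### 3.1.2 Unitary Evolution

Suppose a Boolean circuit of size $S$ computes the bits $e_{ij}$ of a set of edges. Following Bennett [18], evaluate it reversibly with $X$, CX and Toffoli gates. Apply $\operatorname{diag}(1,e^{-\mathrm i\theta_{ij}})$ to each output and undo the evaluation. This produces the phases of these edges with $O(S)$ CX gates and $O(S)$ ancillas.

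If $E$ is partitioned into several sets, the gate counts add and the ancillas are reused. Computing $c(x_v)$ costs $O(L)$ gates for each vertex that a circuit reads, which is absorbed in all bounds below.

**Theorem 1.** For arbitrary weights, and with constants independent of $k$:

(a) $U_P$ can be implemented with $O(n^2)$ CX gates and $O(L^3)$ ancillas.

(b) If $\log(n^2/m)\le\sqrt{\log n/\log\log n}$, it can be implemented with $O(m)$ CX gates and $n^{1/2+o(1)}$ ancillas.

*Proof.* (a) Partition $V$ into $\lceil n/t\rceil$ blocks of size at most $t=\lceil2L^{3/2}\rceil$. For each pair of blocks, including equal ones, Lemma 2 computes all equality bits with $O(t^2+tL\log t)=O(t^2)$ gates. Apply phases for those pairs of vertices that are edges, taking each edge once. The total is $O((n+t)^2)=O(n^2)$, and $O(t^2)$ ancillas suffice.

(b) Use Lemma 3 with $t$ the least power of two that is at least $(n^2/m)\log^2n$. Its circuits have total size $O(n^2\log^2n/t)=O(m)$. Moreover,

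$$\lambda=O\big(\sqrt{\log n/\log\log n}\big),\qquad s=\Omega\big(\sqrt{\log n\,\log\log n}\big),$$

so $\lambda\log s=O(s)$. Applied to the names, Lemma 2 handles each $K_{s,s}$ with $O(s^2+s\lambda\log s)=O(s^2)$ gates. There are at most $m/s^2$ such subgraphs. The circuit of one batch has size $O(t\sqrt n)=n^{1/2+o(1)}$. ∎

**Theorem 2.** Fix $0<\varepsilon\le1$. For every weighted graph, $U_P$ has a circuit with $O_\varepsilon(m(\log\log n)^2+n^{1+\varepsilon})$ CX gates and $o(n)$ ancillas.

*Proof.* Put $\alpha=\varepsilon/7$, $M=\lceil n^{1-4\alpha}\rceil$ and $Q=\lceil n^\alpha(2M)^{1+\alpha}\rceil=O(n^{1-2\alpha})$. Partition $V$ into $\lceil n/M\rceil$ blocks of size at most $M$. Repeat the following while the union of some two blocks spans at least $Q$ untreated edges.

Choose exactly $Q$ of these edges, and let $q(W)$ count those inside a vertex set $W$. Choose a nonempty set $U$ in the union that maximizes $q(U)/|U|^{1+\alpha}$. Comparison with the whole union shows that this ratio is at least $n^\alpha$. By maximality, $q(W)\le q(U)(|W|/|U|)^{1+\alpha}$ for all $W\subseteq U$.

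So Lemma 5 applies to the chosen edges inside $U$. Treat them with $O(q(U)(\log\log n)^2)$ gates and $O(Q(\log\log n)^2)=o(n)$ ancillas.

At the end, each of the $O(n^{8\alpha})$ pairs of blocks spans fewer than $Q$ untreated edges. These $O(n^{1+6\alpha})$ edges cost $O(\log n)$ gates each, which is $O(n^{1+\varepsilon})$ in total. ∎

When all weights are equal, only the number of monochromatic edges matters, as in Hamming weight phasing [19]. We can compute this number without computing the individual bits.

**Theorem 3.** For every unweighted graph and every $\gamma$, $U_P$ can be implemented with $O(n^2(\log\log n)^3/\log n)$ CX gates and $n^{1/2+o(1)}$ ancillas.

*Proof.* Use Lemma 3 with $t$ the least power of two that is at least $\log^3n$. Its circuits have total size $O(n^2/\log n)$. We have $\lambda=\Theta(\log\log n)$ and $s=\Theta(\log n/\log\log n)$.

Applied to the names, Lemma 1(c) counts the monochromatic edges of a $K_{s,s}$ with $O(s\lambda^2)$ gates. Apply the angle $2^r\gamma$ to the bit of this count with place value $2^r$. All copies of $K_{s,s}$ together cost $O(m\lambda^2/s)$, which is within the claimed bound. One batch needs $O(t\sqrt n)$ ancillas. ∎

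### 3.2 Packed Encoding

Representing the $k^n$ colorings by orthogonal states takes at least $n\log k$ qubits. Rounding $\log k$ up at each vertex can waste almost $n$ more. Packing several digits into one word is a standard remedy (see [20] for a refined version), and it is compatible with Theorem 1.

**Theorem 4.** There is an encoding with total width $n\log k+O(n^{2/3}\log n)$, ancillas included, in which $U_P$ costs $O(n^2)$ CX gates. Vertex-wise mixers and product initial states of the subspace encoding can be used at an additional cost of $o(n^2)$ gates.

*Proof.* Put $g=\lceil n^{1/3}\rceil$. Store each set of $g$ colors as one word $y=\sum_{r<g}c_rk^r$ in $\lceil g\log k\rceil$ qubits. This takes $n\log k+O(n^{2/3})$ qubits.

A word is unpacked by long division. For $r=g-1,\dots,0$ and $l=L-1,\dots,0$, set bit $l$ of a workspace register for $c_r$ to $[y\ge2^lk^r]$. Then subtract $2^lk^r$ from $y$, controlled on that bit. At the end $y=0$ and the workspace holds the colors. This takes $O(g^2L^2)$ gates and $O(gL)$ extra qubits, and the inverse circuit repacks.

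Form blocks of $g$ words. For each of the $O(n^{2/3})$ pairs of blocks, unpack both, apply the construction of Theorem 1(a) to their untreated edges, and repack. The phases cost $O(g^4)$ per pair, hence $O(n^2)$ in total. The conversions cost $O(n^{5/3}L^2)$ in total, and the workspace has size $O(g^2L)$.

A vertex-wise mixer needs each word to be unpacked and repacked once. The initial state is prepared in the workspace and packed word by word. ∎

### 3.3 Resource Analysis

**Theorem 5.** Consider the binary encoding with any number of ancillas, and fix $\gamma\ne0$.

(a) For every graph and almost all weights, $U_P$ needs at least $\max\{m/12,\,nL/2\}$ CX gates.

(b) If $\gamma\notin\pi\mathbb Z$, all but a vanishing fraction of the unweighted graphs on $n$ vertices need $\Omega(n^2/\log n)$ CX gates.

(c) If no $\theta_{ij}$ lies in $\pi\mathbb Z$, a product of exact circuits for the single edges has at least $m\log k$ CX gates.

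(d) If $k=2^L$ and all $\theta_{ij}/\pi$ are irrational, a circuit of CX gates and diagonal one-qubit gates has at least $(k-1)m$ CX gates.

*Proof.* Take a circuit with $T$ CX gates. Delete the gates on qubits that no CX touches and merge consecutive one-qubit gates. At most $4T$ one-qubit gates remain. Let $u(x)$ be the diagonal entry of this reduced circuit at $|x\rangle|0\rangle$. It is nonzero for admissible $x$, and it is a polynomial of degree at most $4T$ in the gate entries.

Fix admissible labels $p,q$ with different colors. Let $x^S$ have label $q$ on the vertex set $S$ and $p$ elsewhere. For any vertices $i\neq j$, with $\theta_{ij}=0$ on non-edges,

$$u(x^{\{i,j\}})\,u(x^{\emptyset})=e^{-2\mathrm i\theta_{ij}}\,u(x^{\{i\}})\,u(x^{\{j\}}).\tag{1}$$

Indeed, the contributions of all other edges cancel, and so do the factors from the deleted gates.

(a) We count parameters as in [21]. For a fixed layout of the CX gates, (1) expresses the $m$ phases $e^{-2\mathrm i\theta_{ij}}$ as smooth functions of at most $12T$ real parameters. If $12T<m$, the attainable phases have measure zero in the $m$-torus. There are only countably many layouts.

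Next suppose that qubit $l$ of vertex $i$ is untouched. Since $k>2^{L-1}$, we can choose $p$ and $q$ that differ only in bit $l$. As $u$ does not depend on that qubit, (1) gives $e^{-2\mathrm i\theta_{ij}}=1$ for every neighbor $j$. This fails for almost all weights, so all $nL$ data qubits are touched.

(b) By (1), the polynomial $u(x^{\{i,j\}})u(x^\emptyset)-u(x^{\{i\}})u(x^{\{j\}})$ vanishes exactly when $ij\notin E$. Rónyai, Babai and Ganapathy [22] proved that $R$ polynomials of degree at most $d$ in $v$ variables over a field have at most $\binom{Rd+v}{v}$ zero patterns.

Here $R\le n^2$, $d\le8T$ and $v\le16T$. For $1\le T\le n^2$, one layout therefore serves at most $n^{O(T)}$ graphs. There are $n^{O(T)}$ layouts with at most $T$ CX gates, and $2^{\binom n2}$ graphs. The claim follows.

(c) Restrict each endpoint to $k$ labels with distinct colors. The diagonal entries of the edge operator form the $k\times k$ matrix $J+(e^{-\mathrm i\theta_{ij}}-1)I$, where $J$ is the all-ones matrix. This matrix has rank $k$. Each CX gate is a sum of two product operators, so a circuit with $T$ of them gives rank at most $2^T$.

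(d) Every wire carries a parity of the input bits, and each CX gate creates at most one new parity. The phase of the circuit is a real combination of the Walsh characters of the parities that appear. The required phase is given by

$$[x=y]=\frac1k\sum_{\sigma\in\{0,1\}^L}(-1)^{\sigma\cdot x}(-1)^{\sigma\cdot y}.\tag{2}$$

The two phases differ by a constant plus a function with values in $2\pi\mathbb Z$. Hence their nonconstant Walsh coefficients differ by rational multiples of $\pi$. So all $(k-1)m$ parities $\sigma\cdot(x_i\oplus x_j)$ with $\sigma\ne0$ and $ij\in E$ must appear, and none is present initially. ∎

By (a), Theorem 1(b) is optimal up to a constant. For $m\ge n^{1+\varepsilon}$, Theorem 2 is optimal up to a factor $O((\log\log n)^2)$. Some density assumption is necessary, since graphs of bounded degree need $\Omega(m\log k)$ gates. By (b), the worst-case bound of Theorem 3 is optimal up to a factor $O((\log\log n)^3)$.

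## 4 Implementation and Results

For small $k$ it is better to share gates through parity networks. The following lemma removes the factor $\sqrt{\log n}$ from the bound of [10].

**Lemma 6.** For any graph on $N$ qubits with $\mu$ edges, $\exp(-\mathrm i\sum_{ij}\phi_{ij}Z_iZ_j)$ can be implemented without ancillas using at most $\mu+N^{3/2}+N$ CX gates.

*Proof.* Let $z_v$ be the input bits. It suffices to let each edge parity appear on a wire, where an $R_z$ gate is applied, and to restore all wires. Cut the wires into consecutive groups of size $s=\lceil\sqrt N\rceil$, the last possibly smaller, and process the groups in order.

Number the wires of the current group $1,\dots,s'$. At *stage* $r$, wire $v$ holds $z_v$ if $v\le r$ and $z_v\oplus z_r$ if $v>r$. Reaching stage 1 costs $s'-1$ gates. To pass from stage $r$ to stage $r+1$, add wire $r+1$ to all wires $v>r+1$ of the group, and then add wire $r$ to wire $r+1$. All pairs in the group appear, the group ends restored, and fewer than $s'(s'+1)/2$ gates are used.

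Let a wire $j$ of a later group have neighbors $r_1<\dots<r_d$ in the current group, with $d\ge1$. At stage $r_1$, add wire $r_1$ to it. At each stage $r_a$ with $a<d$, add wire $r_{a+1}$, which holds $z_{r_{a+1}}\oplus z_{r_a}$. At stage $r_d$, add wire $r_d$. This shows all $d$ edge parities and restores wire $j$ with $d+1$ gates.

There are at most $N^2/(2s)$ pairs of a group and a later wire. The total is at most $\mu+N(s+1)/2+N^2/(2s)\le\mu+N^{3/2}+N$. ∎

**Theorem 6.** Let $k$ be fixed and the weights arbitrary.

(a) In the subspace encoding, $U_P$ costs at most $(2^L-1+L)m+O(n)$ CX gates, with $2^L-1$ ancillas.

(b) If $k=2^L$, it costs at most $(k-1)m+O(n^{3/2})$ CX gates, without ancillas. For any $k$ and any color map, it costs at most $km+O(n^{5/3})$, with $O(n^{2/3})$ ancillas.

(c) In the packed encoding of Theorem 4, it costs at most $km+O(n^{5/3})$ CX gates.

*Proof.* (a) Here $e_{ij}=[x_i=x_j]$, so we may use (2) with $2^L$ in place of $k$. We allow each register to hold the parities of its label in any known basis of $\mathbb F_2^L$.

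For each vertex $i$ in turn, compute all nonzero parities of $x_i$ into the ancillas. For each neighbor $j>i$, use $L$ gates to turn register $j$ into basis parities of $x_i\oplus x_j$. Then, for $l=L,\dots,2$, add wires $1,\dots,l-1$ of that register to wire $l$ in Gray code order, using $2^{l-1}-1$ gates.

These $2^L-1-L$ gates show all remaining nonzero parities of $x_i\oplus x_j$, so the phase can be applied. Another $L$ gates from the ancillas leave parities of $x_j$ in a new basis. Computing and clearing the ancillas, and restoring the standard bases at the end, cost $O(1)$ gates per vertex.

(b) Let $k=2^L$. For each $\sigma\neq0$ in (2), compute $\sigma\cdot x_v$ in place on one qubit of every register. Apply Lemma 6 to these $n$ qubits and uncompute.

For general $k$, use $e_{ij}=\sum_a[c_i=a][c_j=a]$. Partition $V$ into $O(n^{1/3})$ blocks of size $O(n^{2/3})$ and assign each edge to one pair of blocks containing its ends. For each pair and each color $a$, compute the bits $[c_v=a]$ into ancillas. A product of two bits is $(1-Z_i-Z_j+Z_iZ_j)/4$, so Lemma 6 applies. Each of the $O(n^{2/3})$ pairs adds an overhead of $O(n)$ gates.

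(c) Apply the last construction to the unpacked pairs of blocks in the proof of Theorem 4. ∎

By Theorem 5(d), the coefficient $k-1$ is optimal among circuits of CX gates and diagonal one-qubit gates. Table 1 compares the proved counts with earlier ones.

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| CX per edge, [1] | 2 | 70 | 6 | 206 | 142 | 78 | 14 |
| CX per edge, subspace encoding [4] with the edge circuit of [7] | 2 | 6 | 6 | 12 | 12 | 12 | 12 |
| CX per edge, Theorem 6(a), $m/n\to\infty$ | 2 | 5 | 5 | 10 | 10 | 10 | 10 |
| CX per edge, Theorem 6(b, c), $m/n^{5/3}\to\infty$ | 1 | 3 | 3 | 5 | 6 | 7 | 7 |
| Qubits per vertex, [1, 4] | 1 | 2 | 2 | 3 | 3 | 3 | 3 |
| Qubits per vertex, packed (rounded up) | 1 | 1.59 | 2 | 2.33 | 2.59 | 2.81 | 3 |

*Table 1: Resources for one application of $U_P$, omitting $o(1)$ terms. The value 1 for the CX count at $k=2$ is already in [10].*

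## 5 Conclusion

On dense graphs, the phase operator of the weighted MAX $k$-CUT costs $\Theta(m)$ CX gates for almost all weights and every $k\le n$, which is the same order as for MAX CUT. For every fixed $\varepsilon>0$, graphs with $n^{1+\varepsilon}$ edges cost at most a factor $O((\log\log n)^2)$ more. On dense graphs the width can be brought to $n\log k+o(n)$ at the same time.

Several questions remain open. We do not know whether the $\log\log n$ factors in Theorems 2 and 3 are necessary, or whether the decomposition in Theorem 2 can be found efficiently. The best constant per edge for large $k$ is also unknown, as is the cost on hardware with limited connectivity.

## References

[1] F. G. Fuchs, H. Ø. Kolden, N. H. Aase, G. Sartor. Efficient encoding of the weighted MAX k-CUT on a quantum computer using QAOA. arXiv:2009.01095.

[2] E. Farhi, J. Goldstone, S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.

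[3] S. Hadfield et al. From the quantum approximate optimization algorithm to a quantum alternating operator ansatz. *Algorithms* 12, 2019.

[4] F. G. Fuchs, R. P. Bassa, F. Lien. Encodings of the weighted MAX k-CUT on qubit systems. arXiv:2411.08594.

[5] A. Apte et al. Quantum approximate optimization of integer graph problems and surpassing semidefinite programming for Max-k-Cut. arXiv:2602.05956.

[6] B. Bakó, A. Glos, Ö. Salehi, Z. Zimborás. Prog-QAOA: Framework for resource-efficient quantum optimization through classical programs. arXiv:2209.03386.

[7] Z. Song, W. Zhang, J. Cao, X. Yi, H.-F. Wang. Binary-tree quantum approximate optimization algorithm for the maximum k-cut problem. arXiv:2611.30508.

[8] M. Amy, P. Azimzadeh, M. Mosca. On the CNOT-complexity of CNOT-PHASE circuits. arXiv:1712.01859.

[9] F. Dreier et al. Connectivity-aware synthesis of quantum algorithms. arXiv:2501.14020.

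[10] Y. Cao, Y. Lu, J. Nie, X. Sun, G. Tian. Toward minimum graphic parity networks. arXiv:2509.10070.

[11] P. Bille, M. Farach-Colton. Fast and compact regular expression matching. *Theor. Comput. Sci.* 409, 2008.

[12] O. B. Lupanov. On rectifier and contact-rectifier circuits. *Dokl. Akad. Nauk SSSR* 111, 1956.

[13] F. R. K. Chung, P. Erdős, J. Spencer. On the decomposition of graphs into complete bipartite subgraphs. In *Studies in Pure Mathematics*, 1983.

[14] W. J. Paul. Realizing Boolean functions on disjoint sets of variables. *Theor. Comput. Sci.* 2, 1976.

[15] M. S. Pinsker. On the complexity of a concentrator. *7th International Teletraffic Congress*, 1973.

[16] N. Pippenger. Self-routing superconcentrators. *J. Comput. Syst. Sci.* 52, 1996.

[17] M. Ajtai, J. Komlós, E. Szemerédi. An O(n log n) sorting network. *STOC*, 1983.

[18] C. H. Bennett. Logical reversibility of computation. *IBM J. Res. Dev.* 17, 1973.

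[19] C. Gidney. Halving the cost of quantum addition. *Quantum* 2, 2018.

[20] Y. Dodis, M. Pătraşcu, M. Thorup. Changing base without losing space. *STOC*, 2010.

[21] V. V. Shende, I. L. Markov, S. S. Bullock. Minimal universal two-qubit controlled-NOT-based circuits. *Phys. Rev. A* 69, 2004.

[22] L. Rónyai, L. Babai, M. K. Ganapathy. On the number of zero-patterns of a sequence of polynomials. *J. Amer. Math. Soc.* 14, 2001.
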